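\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{theorem}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb N}
\newcommand{\D}{\mathbb D}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title{Skew Cancellation without Dimension Hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a domain which is affine or Ore, and which equals the divisor
subalgebra generated by $1$, is strongly skew cancellative. This removes the
hypotheses on growth, on the automorphisms and on stratiformity from the two skew
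cancellation theorems of Tang, Zhang and Zhao. For one-step extensions, and for
extensions of automorphism type, the result holds for arbitrary domains. The main
tool is a sharp bound on chains of coefficient subalgebras of an iterated Ore
extension, proved by means of submodular rank functions.
\end{abstract}

\maketitle

\section*{Introduction}

All algebras are over a field $\Bbbk$. The classical cancellation problem asks
when a polynomial ring determines its ring of coefficients \cite{AEH,BR}; for
noncommutative coefficients see \cite{BZ} and the surveys \cite{HTW,VV}. The same
question for Ore extensions goes back to \cite{AKP}. It was studied for curves in
\cite{Bg,BHHV}, and in several variables by Tang, Zhang and Zhao \cite{TZZ}.

An \emph{$n$-step iterated Ore extension} of $A$ is an algebra $Y=A_n$, where
\begin{equation}\label{tower}\tag{E0.0.1}
A_0=A,\qquad A_i=A_{i-1}[t_i;\sigma_i,\delta_i]\quad(1\le i\le n).
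\end{equation}
Here $\sigma_i$ is an automorphism of $A_{i-1}$, $\delta_i$ is a
$\sigma_i$-derivation, and $t_ir=\sigma_i(r)t_i+\delta_i(r)$ for $r\in A_{i-1}$.
No compatibility between different steps is assumed.

\begin{definition}\cite[Definitions 0.7 and 0.8]{TZZ}
An algebra $A$ is \emph{strongly skew cancellative} if $A\cong B$ whenever, for
some $n\geq1$, an $n$-step iterated Ore extension of $A$ is isomorphic to one of
$B$. Restricting to $n=1$ defines \emph{skew cancellative}. Restricting to
extensions in which all derivations are zero (respectively, all automorphisms are
the identity) defines \emph{strongly $\sigma$-cancellative} (respectively,
\emph{strongly $\delta$-cancellative}).
\end{definition}

For a domain $A$, the divisor subalgebra $\D(1)$ of \cite{CYZ} is the smallest
subalgebra that contains $g$ whenever it contains a nonzero product $agb$ with
$a,g,b\in A$. The two main results of \cite{TZZ} on skew cancellation assume
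$\D(1)=A$. In \cite[Theorem 0.9]{TZZ}, $A$ is affine of finite GKdimension, and the
automorphisms on both sides must be locally algebraic. In
\cite[Theorem 0.10]{TZZ} the automorphisms are arbitrary, but both $A$ and $B$
must be noetherian stratiform domains. As far as we know, these are the strongest
results of their kind to date.

We remove these restrictions, and also weaken the hypothesis $\D(1)=A$. Following
Huang, Nazemian, Wang and Zhang \cite{HNWZ}, call an $\N$-filtration \emph{good} if
the associated graded algebra is a domain, and call a domain $A$
\emph{$u_{good}$-maximal} if every good filtration has $A$ as its degree zero part.
This holds if $\D(1)=A$ (Lemma \ref{good}), but not conversely (Example
\ref{elliptic}). It was used in \cite{HNWZ} to cancel tensor factors from domains
of finite GKdimension.

\begin{theorem}\label{main}
Let $A$ be a $u_{good}$-maximal domain, for instance a domain with $\D(1)=A$.
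Suppose that $A$ is affine, or left Ore, or right Ore. Then $A$ is strongly skew
cancellative.

More precisely, let $\phi$ be an isomorphism from an $n$-step iterated Ore
extension of $A$ onto an $m$-step iterated Ore extension of an arbitrary algebra
$B$. Then $\phi(A)\subseteq B$ and $m\le n$, and if $m=n$ then $\phi(A)=B$.
\end{theorem}

Noetherian domains are Ore, so Theorem \ref{main} contains both theorems of
\cite{TZZ}. For the remaining domains we need one condition on the derivations.

\begin{theorem}\label{main2}
Let $A$ be any $u_{good}$-maximal domain. The second paragraph of Theorem
\ref{main} holds for each extension \eqref{tower} in which every $\delta_i(A)$ is
contained in a finitely generated $A$-subbimodule of $A_{i-1}$. In particular, $A$
is skew cancellative and strongly $\sigma$-cancellative.
\end{theorem}

We have not been able to remove this last condition when $A$ is neither affine nor
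Ore; see Question \ref{open}.

\begin{corollary}\label{examples}
The following algebras are strongly skew cancellative.
\begin{enumerate}
\item Every division algebra and every local Ore domain.
\item Every group algebra of a finitely generated group that is a domain.
\item The localized infinite quantum Weyl algebra of \cite[Example 5.3]{TZZ},
with parameters $q_i\ne0,1$.
\item Every affine commutative domain of Krull dimension one with at least two
places at infinity.
\end{enumerate}
\end{corollary}

Part (3) settles a case left open in \cite[Example 5.3]{TZZ}. Part (4) answers
\cite[Question 5.7]{BHHV} for these curves, in every characteristic and for any
number of steps.

It is easy to see that $\phi(A)\subseteq B$. To get equality, \cite{TZZ} follows
\cite{BZ} and compares dimensions, using either GKdimension or Schofield's
stratiform length \cite{Sc}, in the form of the homological transcendence degree of
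\cite{YZ}. These invariants are measured over $\Bbbk$, and need not be finite or
even defined in our setting. We count over $A$ instead. Call $R\subseteq Y$ a
\emph{coefficient subalgebra} if $Y$ is an iterated Ore extension of $R$, possibly
in zero steps.

\begin{theorem}\label{chain}
Let $Y$ be an $n$-step iterated Ore extension \eqref{tower} of a domain $A$.
Suppose one of the following holds.
\begin{enumerate}
\item[(a)] $A$ is left or right Ore.
\item[(b)] For every $i$, $\sigma_i(A)=A$ and $\delta_i(A)$ is contained in a
finitely generated $A$-subbimodule of $A_{i-1}$.
\end{enumerate}
Then every chain $A=R_0\subsetneq R_1\subsetneq\cdots\subsetneq R_r$ of
coefficient subalgebras of $Y$ has $r\le n$.
\end{theorem}

The bound is attained by the $A_i$. The theorem may be viewed as an analogue, over
an arbitrary base, of the invariance of stratiform length \cite{Sc}. To prove it,
we build from a chain of length $r$ a well-ordered family of $\omega^r$ rank
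functions, and show that they determine a strictly decreasing family of monomial
ideals in $n$ commuting variables. The first step adapts the convolution of
submodular functions that underlies matroid union \cite{Ed}. The second adapts the
use of initial ideals in the theory of Gr\"obner bases.

Section 1 collects preliminaries. Section 2 introduces the bimodules on which the
rank functions are defined, and Section 3 proves Theorem \ref{chain}. The
cancellation results are deduced in Section 4. In Section 5 we answer a part of
\cite[Question 5.6]{TZZ} and describe what remains open.

\section{Preliminaries}

Let $Y$ be as in \eqref{tower}. Then $Y$ is a domain if and only if $A$ is, and $Y$
is a free left $A$-module with a basis containing $1$. The monomials
$$t^\alpha=t_n^{\alpha_n}\cdots t_1^{\alpha_1},\qquad \alpha\in\N^n,$$
form a basis of $Y$ as a right $A$-module. We well-order $\N^n$
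lexicographically, comparing the $n$th coordinates first. Let $Y_{\le\alpha}$ and
$Y_{<\alpha}$ be the right $A$-spans of the $t^\beta$ with $\beta\le\alpha$ and
$\beta<\alpha$ respectively.

\begin{lemma}\label{commute}
Fix $\alpha\in\N^n$ and $0\le i\le n$. Put
$$\mu=t_n^{\alpha_n}\cdots t_{i+1}^{\alpha_{i+1}},\qquad
\theta=\sigma_n^{\alpha_n}\circ\cdots\circ\sigma_{i+1}^{\alpha_{i+1}}\colon A_i\to Y.$$
Let $L$ be the right $A$-span of those $t^\beta$ for which
$(\beta_{i+1},\dots,\beta_n)<(\alpha_{i+1},\dots,\alpha_n)$. Then $LA_i\subseteq L$,
and for all $x\in A_i$,
$$\theta(x)\mu\in\mu x+L\qquad\text{and}\qquad\theta(x)L\subseteq L.$$
\end{lemma}

\begin{proof}
We induct on $n-i$, the case $n=i$ being trivial. Let $P$ be the
$A_{n-1}$-bimodule of elements of $t_n$-degree less than $\alpha_n$. Let
$\mu',\theta',L'$ be the corresponding data for $A_{n-1}$, so that
$\mu=t_n^{\alpha_n}\mu'$, $\theta=\sigma_n^{\alpha_n}\theta'$ and
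$L=P+t_n^{\alpha_n}L'$. Then $\theta(x)\in A_{n-1}$ and
$\theta(x)t_n^{\alpha_n}\in t_n^{\alpha_n}\theta'(x)+P$. The assertions now follow
from those for $A_{n-1}$.
\end{proof}

Let $R$ be a domain. A right $R$-module is called \emph{torsion} if each of its
elements is annihilated by an essential right ideal. Since $R$ is right
nonsingular, torsion modules are closed under submodules, factor modules,
extensions and directed unions, and $R/I$ is torsion exactly when $I$ is essential
\cite[Chapter 1]{Go}.

Let $F$ be a subalgebra of $R$. For an $(F,R)$-bimodule $X$, let $\lambda_R(X)$ be
the supremum, over all finite chains of subbimodules of $X$, of the number of
factors that are not torsion. Then $\lambda_R(X)=0$ if and only if $X$ is torsion,
and
$$\lambda_R(X)=\lambda_R(X')+\lambda_R(X/X')$$
for every subbimodule $X'$. Indeed, chains in $X'$ and $X/X'$ can be concatenated.
Conversely, each factor of a chain in $X$ is an extension of the corresponding
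factors of the induced chains in $X'$ and $X/X'$.

Write $X\approx X'$ if there is a bijection $X\to X'$ that is right $R$-linear and
left semilinear with respect to an automorphism of $F$. In this case
$\lambda_R(X)=\lambda_R(X')$.

\begin{definition}
The domain $R$ is \emph{$F$-uniform} if every nonzero right ideal $I$ with
$FI\subseteq I$ is essential.
\end{definition}

If $R$ is $F$-uniform, then $\lambda_R(R)=1$, and every nonzero subbimodule
$I\subseteq R$ satisfies $\lambda_R(I)=1$ and $\lambda_R(R/I)=0$. Being
$\Bbbk$-uniform means being right Ore. Every domain $R$ is $R$-uniform, because
$0\ne zI\subseteq zR\cap I$ for $z\ne0$ and a nonzero ideal $I$.

The last lemma of this section is elementary; compare \cite[Lemma 4.4]{TZZ} and
\cite[Section 1]{HNWZ}.

\begin{lemma}\label{good}
Let $A$ be a domain and let $Y$ be as in \eqref{tower}.
\begin{enumerate}
\item If $\D(1)=A$, then $A$ is $u_{good}$-maximal.
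\item Every $u_{good}$-maximal subalgebra $C$ of $Y$ is contained in $A$.
\item If $A$ is $u_{good}$-maximal, then $\sigma_i(A)=A$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For a good filtration, degrees are nonnegative and add under multiplication.
So the degree zero part contains all factors of its nonzero elements, and hence
contains $\D(1)$.

(2) If $C\subseteq A_i$ with $i\ge1$, the $t_i$-degree induces a good filtration of
$C$. Hence $C\subseteq A_{i-1}$.

(3) Apply part (2) to $\sigma_i(A)$ and $\sigma_i^{-1}(A)$.
\end{proof}

\section{Bimodules of finite length}

In Sections 2 and 3, $Y$ is an extension \eqref{tower} of a domain $A$, and we are
in one of two situations:
\begin{enumerate}
\item[(a)] $A$ is right Ore, and we put $F=\Bbbk$;
\item[(b)] condition (b) of Theorem \ref{chain} holds, and we put $F=A$.
\end{enumerate}
In both, $\sigma_i(F)=F$ for all $i$ and $A$ is $F$-uniform.

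\begin{definition}
A subspace $V\subseteq Y$ is \emph{triangular} if there are a chain
$0=V_0\subseteq\cdots\subseteq V_p=V$, elements $y_k\in V_k$ and automorphisms
$\theta_k$ of $F$ such that
$$V_k=V_{k-1}+y_kF,\qquad ay_k-y_k\theta_k(a)\in V_{k-1}\quad(a\in F,\ 1\le k\le p).$$
\end{definition}

Each $V_k$ is then a triangular $F$-bimodule, and $V_k=V_{k-1}+Fy_k$. Whenever $V$
is triangular, the symbols $p$, $V_k$, $y_k$, $\theta_k$ refer to a fixed choice
of such data.

\begin{lemma}\label{triangular}
\begin{enumerate}
\item Sums and products of two triangular subspaces are triangular.
\item For $1\le i\le n$, there is a triangular $V$ with
$t_i\in V\subseteq A_{i-1}+t_iF$.
\item Each finite subset of $A_i$ lies in a triangular subspace of $A_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $V+V'$, use the $V_k$ followed by the $V+V'_l$. For $VV'$, use the
subspaces $V_{k-1}V'+V_kV'_l$ in lexicographic order, with the elements $y_ky'_l$
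and the automorphisms $\theta'_l\theta_k$.

(2,3) In case (a), every finite dimensional subspace is triangular. In case (b) we
induct on $i$, noting that $A$ itself is triangular. By (3) for $A_{i-1}$, there is
a triangular $V'\subseteq A_{i-1}$ containing $\delta_i(A)$. For $a\in A$,
$$at_i-t_i\sigma_i^{-1}(a)=-\delta_i\sigma_i^{-1}(a)\in V',$$
so $V'+t_iA$ is triangular. This is (2). As $A_i$ is generated by $A_{i-1}$ and
$t_i$, part (1) gives (3).
\end{proof}

\begin{lemma}\label{uniform}
Every coefficient subalgebra of $Y$ containing $A$ is $F$-uniform.
\end{lemma}

\begin{proof}
We first treat the $A_i$ by induction. Suppose $R=A_{i-1}$ is $F$-uniform, and put
$S=A_i$. Filter $S$ by $t_i$-degree. Each layer is $\approx R$, so
$\lambda_R(S)=\infty$.

Let $I$ be a right ideal of $S$ with $FI\subseteq I$, containing a nonzero element
of degree $d$. For each $e\ge d$, the elements of $I$ of degree at most $e$ have
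nonzero image in the $e$th layer. So the $e$th layer of $S/I$ is torsion for
$e\geq d$, and $\lambda_R(S/I)\le d$.

Given $0\ne z\in S$, choose a triangular $V\subseteq S$ containing $z$, and consider
the $(F,R)$-bimodules
$$J_k=\{w\in S\mid V_kw\subseteq I\},\qquad 0\le k\le p.$$
The map $J_{k-1}\to S/I$, $w\mapsto y_kw+I$, has kernel $J_k$. It is right
$R$-linear, and it is left $F$-semilinear because $V_{k-1}J_{k-1}\subseteq I$.
Hence $\lambda_R(J_{k-1}/J_k)\le d$. Since $J_0=S$, we get
$\lambda_R(S/J_p)\le pd$, so $J_p\ne0$. For $0\ne w\in J_p$ we have
$0\ne zw\in zS\cap I$. Thus $I$ is essential, and the induction shows that $Y$ is
$F$-uniform.

Now let $R\supseteq A$ be any coefficient subalgebra. Let $I$ be a nonzero right
ideal of $R$ with $FI\subseteq I$, and let $0\ne z\in R$. Since $Y$ is a free left
$R$-module, $(I\cap zR)Y=IY\cap zY\ne0$. Hence $I\cap zR\neq0$.
\end{proof}

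Let $R$ be an $F$-uniform subalgebra of $Y$ containing $A$. Denote by $\cL_R$ the
set of $(F,R)$-subbimodules of $Y$ that are contained in $VR$ for some triangular
$V$. It contains $R$ and is closed under sums, subbimodules and left
multiplication by triangular subspaces.

\begin{lemma}\label{steps}
\begin{enumerate}
\item Let $V$ be triangular, and let $U,C\in\cL_R$ satisfy $V_{k-1}U\subseteq C$.
Put $U'=\{u\in U\mid y_ku\in C\}$. Then $U'\in\cL_R$ and $V_kU'\subseteq C$, and
multiplication by $y_k$ gives
$$U/U'\approx(C+V_kU)/C.$$
\item For $W\subseteq U$ in $\cL_R$, there is a chain
$W=U_0\subseteq\cdots\subseteq U_q=U$ in $\cL_R$ with
$\lambda_R(U_l/U_{l-1})\le1$ for all $l$. In particular, $\lambda_R(U)<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $V_kU=V_{k-1}U+y_kU$, and $y_k\theta_k(a)u\equiv ay_ku$ modulo $C$ for
$a\in F$ and $u\in U$. So $u\mapsto y_ku+C$ is a semilinear surjection onto
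$(C+V_kU)/C$ with kernel $U'$. Also $V_kU'=V_{k-1}U'+y_kU'\subseteq C$.

(2) Suppose $U\subseteq VR$, and put $U_l=W+(U\cap V_lR)$. Then $U_l/U_{l-1}$ is a
subquotient of $V_lR/V_{l-1}R$, which has length at most $\lambda_R(R)=1$ by (1).
\end{proof}

We say that a subalgebra $S\subseteq Y$ containing $R$ is \emph{infinite over $R$}
if, for every $c\in\N$, there is an $E\in\cL_R$ with $1\in E\subseteq S$ and
$\lambda_R(E)\ge c$.

\begin{lemma}\label{infinite}
Let $R\supseteq A$ be a coefficient subalgebra of $Y$. Every subalgebra
$S\supsetneq R$ of $Y$ is infinite over $R$.
\end{lemma}

\begin{proof}
Write $Y$ as an iterated Ore extension of $R$, and take $b\in S\setminus R$. Let
$R'$ be the first member of this tower that contains $b$. Then $b$ has degree $d>0$
in the last variable of $R'$. Let $P_l\subseteq R'$ be the $R$-bimodule of elements
of degree at most $ld$. Choose a triangular $V$ containing $1,b,\dots,b^c$, and put
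$E=VR\cap S$. For $1\le l\le c$, the class of $b^l$ in
$(E\cap P_l)/(E\cap P_{l-1})$ has zero annihilator in $R$. Hence
$\lambda_R(E)\ge c$.
\end{proof}

\section{Rank functions and chains of subalgebras}

\subsection{Rank functions}
Let $R$ be an $F$-uniform subalgebra of $Y$ containing $A$. For a function
$f\colon\cL_R\to\N$, put
$$f(U\,|\,W)=f(U+W)-f(W).$$
Write $f\preceq f'$ if $f(U\,|\,W)\le f'(U\,|\,W)$ for all $U$ and $W$, that is, if
$f'-f$ is monotone. Write $f\prec f'$ if moreover $f\ne f'$.

\begin{definition}
A \emph{rank function over $R$} is a function $f\colon\cL_R\to\N$ with $f(0)=0$
that satisfies the following conditions.
\begin{enumerate}
\item[(R1)] $0\le f(U\,|\,W')\le f(U\,|\,W)$ whenever $W\subseteq W'$.
\item[(R2)] $f\preceq\lambda_R$.
\item[(R3)] If $f(U\,|\,W)=0$, then $f(VU\,|\,VW)=0$ for every triangular $V$.
\end{enumerate}
\end{definition}

Condition (R1) is equivalent to saying that $f$ is monotone and submodular, where
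submodular means $f(U+W)+f(U\cap W)\le f(U)+f(W)$. By Lemma \ref{steps}(1), the
inequality
\begin{equation}\label{layer}\tag{E3.1.1}
f(V_kU\,|\,V_{k-1}U+V_kW)\le f(U\,|\,W)
\qquad(W\subseteq U,\ V\text{ triangular})
\end{equation}
holds for $f=\lambda_R$. Applying it to the chain $VW+V_kU$, $0\le k\le p$, shows
that $\lambda_R$ satisfies (R3). So $\lambda_R$ is a rank function.

\begin{lemma}\label{layerlemma}
Every rank function $f$ satisfies \eqref{layer}.
\end{lemma}

\begin{proof}
Take a chain $W=U_0\subseteq\cdots\subseteq U_q=U$ as in Lemma \ref{steps}(2).
Telescoping along the chain $V_{k-1}U+V_kU_l$ and using (R1), we see that the left
side of \eqref{layer} is at most
$$\sum_{l=1}^q f(V_kU_l\,|\,V_{k-1}U_l+V_kU_{l-1}).$$
The $l$th term is at most $1$, by (R2) and \eqref{layer} for $\lambda_R$. If
$f(U_l\,|\,U_{l-1})=0$, then it vanishes, by (R3) and (R1). So it is at most
$f(U_l\,|\,U_{l-1})$, and the assertion follows by summing over $l$.
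\end{proof}

\subsection{Descending to a smaller subalgebra}
Let $A\subseteq R\subseteq S\subseteq Y$ be subalgebras, with $R$ and $S$ both
$F$-uniform. In this subsection $\lambda$ means $\lambda_R$. Let $\mathcal G$ be
the set of functions on $\cL_S$ of the form $N\lambda_S+f$, where $N\in\N$ and $f$
is a rank function over $S$.

For $g\in\mathcal G$ and $Z\in\cL_R$, we abbreviate $g(ZS)$ to $g(Z)$. The map
$Z\mapsto ZS$ preserves inclusions and sums, and commutes with left
multiplication. So $g$ satisfies (R1), (R3) and \eqref{layer} on $\cL_R$ as well.
For $U\in\cL_R$, define
$$\widehat g(U)=\min\{\lambda(U/Z)+g(Z)\mid Z\in\cL_R,\ Z\subseteq U\}.$$
A bimodule $Z$ attaining this minimum is called a \emph{minimizer} for $U$. Call
$Z\in\cL_R$ \emph{full} if
$$g(Z\,|\,C)\le\lambda(Z\,|\,C)\qquad\text{for all }C\in\cL_R.$$

\begin{lemma}\label{full}
Fix $g\in\mathcal G$.
\begin{enumerate}
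\item Every minimizer is full.
\item If $Z$ is full and $V$ is triangular, then $VZ$ is full.
\item Let $W\subseteq U$ in $\cL_R$. Then $\widehat g(W)\le\widehat g(U)$. Equality
holds if and only if there are $Z\subseteq Z^+\subseteq U$ in $\cL_R$ such that
$$Z\subseteq W,\qquad Z\text{ is full},\qquad g(Z^+\,|\,Z)=0,\qquad
\lambda(U\,|\,W+Z^+)=0.$$
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Comparing a minimizer $Z$ with $Z\cap C$ gives
$$g(Z\,|\,C)\le g(Z\,|\,Z\cap C)\le\lambda(Z/(Z\cap C))=\lambda(Z\,|\,C).$$

(2) Given $C$, put $C_k=C+V_kZ$ and $Z'=\{z\in Z\mid y_kz\in C_{k-1}\}$. By Lemma
\ref{steps}(1), $V_kZ'\subseteq C_{k-1}$ and $Z/Z'\approx C_k/C_{k-1}$. Using (R1),
\eqref{layer} and the fullness of $Z$, we obtain
$$g(C_k\,|\,C_{k-1})\le g(V_kZ\,|\,V_{k-1}Z+V_kZ')\le g(Z\,|\,Z')
\le\lambda(Z/Z')=\lambda(C_k/C_{k-1}).$$
Summing over $k$ gives $g(VZ\,|\,C)\le\lambda(VZ\,|\,C)$.

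(3) Let $Z^+$ be a minimizer for $U$, and put $Z=Z^+\cap W$. Then
$$\widehat g(W)\le\lambda(W/Z)+g(Z)\le\lambda(U/Z^+)+g(Z^+)=\widehat g(U).$$
If equality holds, then $g(Z)=g(Z^+)$, $\lambda(U\,|\,W+Z^+)=0$, and $Z$ is a
minimizer for $W$, hence full.

Conversely, suppose that $Z$ and $Z^+$ are as stated. Let $C$ be a minimizer for
$W$. Since $Z$ is full, $C+Z$ is also a minimizer for $W$, so we may assume
$Z\subseteq C$. Then $g(C+Z^+)=g(C)$ by (R1), and
$$\lambda(U/(C+Z^+))=\lambda((W+Z^+)/(C+Z^+))\le\lambda(W/C).$$
Therefore $\widehat g(U)\le\lambda(W/C)+g(C)=\widehat g(W)$.
\end{proof}

\begin{proposition}\label{descent}
Let $g,g'\in\mathcal G$.
\begin{enumerate}
\item $\widehat g$ is a rank function over $R$.
\item If $g\preceq g'$ on $\cL_S$, then $\widehat g\preceq\widehat{g'}$.
\item If $S$ is infinite over $R$ and $g\prec g'$ on $\cL_S$, then
$\widehat g\prec\widehat{g'}$.
\end{enumerate}
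\end{proposition}

\begin{proof}
(1) Clearly $\widehat g(0)=0$, and $\widehat g$ is monotone by Lemma \ref{full}(3).
Let $Z_1,Z_2$ be minimizers for $U_1,U_2$. Use $Z_1+Z_2$ to bound
$\widehat g(U_1+U_2)$, and $Z_1\cap Z_2$ to bound $\widehat g(U_1\cap U_2)$. Since
$\lambda$ is additive and $g$ is submodular, this shows that $\widehat g$ is
submodular. So (R1) holds.

For (R2) and (R3) we may assume $W\subseteq U$. Using a minimizer for $W$ to bound
$\widehat g(U)$ gives $\widehat g(U)\le\lambda(U/W)+\widehat g(W)$, which is (R2).
If $\widehat g(U)=\widehat g(W)$, choose $Z$ and $Z^+$ as in Lemma \ref{full}(3).
By Lemma \ref{full}(2), and by (R3) for $g$ and $\lambda$, the bimodules $VZ$ and
$VZ^+$ satisfy the same conditions for $VW\subseteq VU$. Hence
$\widehat g(VU)=\widehat g(VW)$.

(2) Let $W\subseteq U$. Let $Z$ be a minimizer for $W$ with respect to $g$, and let
$Z'$ be a minimizer for $U$ with respect to $g'$. We have
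$$g(Z'\,|\,Z)\le g(Z'\,|\,Z\cap Z')\le g'(Z'\,|\,Z\cap Z'),$$
that is, $g(Z+Z')+g'(Z\cap Z')\le g(Z)+g'(Z')$. It follows that
\begin{align*}
\widehat g(U)+\widehat{g'}(W)
&\le\lambda(U/(Z+Z'))+\lambda(W/(Z\cap Z'))+g(Z+Z')+g'(Z\cap Z')\\
&\le\lambda(U/Z')+\lambda(W/Z)+g(Z)+g'(Z')\\
&=\widehat{g'}(U)+\widehat g(W).
\end{align*}

(3) The function $g'-g$ is monotone, is not identically zero, and vanishes at $0$.
So $g(VS)<g'(VS)$ for some triangular $V$. Choose $c$ with
$g\preceq g'\preceq c\lambda_S$, and choose $E\in\cL_R$ with $1\in E\subseteq S$ and
$\lambda(E)\ge c$. We claim that every $Z\subseteq VE$ in $\cL_R$ satisfies
\begin{equation}\label{thick}\tag{E3.4.1}
\lambda(VE/Z)\ge c\,\lambda_S(VS/ZS).
\end{equation}
Put $Z_k=Z+V_kE$ and $T_k=Z_kS=ZS+V_kS$. By Lemma \ref{steps}(1) over $S$,
$$T_k/T_{k-1}\approx S/I_k,\qquad\text{where }I_k=\{x\in S\mid y_kx\in T_{k-1}\}.$$
If $I_k\ne0$, then $\lambda_S(T_k/T_{k-1})=0$, because $S$ is $F$-uniform. If
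$I_k=0$, then $\lambda_S(T_k/T_{k-1})=1$. In that case no nonzero $x\in E$ has
$y_kx\in Z_{k-1}$, so $Z_k/Z_{k-1}\approx E$ by Lemma \ref{steps}(1) over $R$.
Summing over $k$ proves \eqref{thick}.

By \eqref{thick}, $\lambda(VE/Z)+g(ZS)\ge g(VS)$ for all such $Z$, with equality
for $Z=VE$. Thus $\widehat g(VE)=g(VS)$, and likewise $\widehat{g'}(VE)=g'(VS)$.
Hence $\widehat g\ne\widehat{g'}$.
\end{proof}

\subsection{Initial ideals}
We now work over $R=A$. By Lemma \ref{commute} with $i=0$, the spaces
$Y_{<\alpha}$ and $Y_{\le\alpha}$ are $(F,A)$-bimodules, and
$Y_{\le\alpha}/Y_{<\alpha}\approx A$. A nonzero $U\in\cL_A$ involves only finitely
many monomials. Its \emph{height} is the least $\alpha$ with
$U\subseteq Y_{\le\alpha}$. If $U$ has height $\alpha$, then $U\cap Y_{<\alpha}$ is
zero or has smaller height, and
$$\lambda_A(U/(U\cap Y_{<\alpha}))=1.$$

For a rank function $f$ over $A$, let $\Delta(f)$ be the set of $\alpha\in\N^n$ for
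which there are $W\subseteq U$ in $\cL_A$ such that
\begin{equation}\label{witness}\tag{E3.4.2}
U\text{ has height }\alpha,\qquad W\subseteq Y_{<\alpha},\qquad f(U\,|\,W)=0.
\end{equation}

\begin{proposition}\label{initial}
Let $f$ and $f'$ be rank functions over $A$.
\begin{enumerate}
\item $\Delta(f)+\N^n\subseteq\Delta(f)$.
\item If $f\prec f'$, then $\Delta(f')\subsetneq\Delta(f)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $W\subseteq U$ satisfy \eqref{witness}, and let $\beta$ be obtained from
$\alpha$ by adding $1$ to the $i$th coordinate. Let $\mu,\theta,L$ be as in Lemma
\ref{commute}; they are the same for $\alpha$ and $\beta$. Put $X=A_i$, and let
$\alpha',\beta'\in\N^i$ consist of the first $i$ coordinates of $\alpha,\beta$. Then
$$Y_{\le\alpha}=L\oplus\mu X_{\le\alpha'},\qquad
Y_{<\alpha}=L\oplus\mu X_{<\alpha'},$$
and similarly for $\beta$.

Choose a triangular $V'$ with $t_i\in V'\subseteq A_{i-1}+t_iF$. Left
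multiplication by $A_{i-1}$ does not raise the $t_i$-degree, so it maps
$X_{\le\alpha'}$ into $X_{<\beta'}$. Left multiplication by $F$ preserves
$X_{\le\alpha'}$ and $X_{<\alpha'}$. Left multiplication by $t_i$ adds $1$ to the
$i$th exponent of each monomial of $X$. Hence
$$V'X_{\le\alpha'}\subseteq X_{\le\beta'},\qquad
V'X_{<\alpha'}\subseteq X_{<\beta'},$$
and $t_i$ maps $X_{\le\alpha'}\setminus X_{<\alpha'}$ into the complement of
$X_{<\beta'}$.

Since $\theta$ is an injective homomorphism with $\theta(F)=F$, the space
$V=\theta(V')$ is triangular. By Lemma \ref{commute}, for $x,x'\in X$ we have
$\theta(x)(\mu x'+L)\subseteq\mu xx'+L$. Therefore $VU$ has height $\beta$ and
$VW\subseteq Y_{<\beta}$. By (R3), $f(VU\,|\,VW)=0$. Thus $\beta\in\Delta(f)$.

(2) The inclusion $\Delta(f')\subseteq\Delta(f)$ is clear. Suppose that it is an
equality. We show that the nonnegative monotone function $d=f'-f$ vanishes on every
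nonzero $U\in\cL_A$, by transfinite induction on the height $\alpha$ of $U$. This
will contradict $f\ne f'$.

If $\alpha\notin\Delta(f)$, put $W=U\cap Y_{<\alpha}$. Both $f(U\,|\,W)$ and
$f'(U\,|\,W)$ are nonzero, and both are at most $\lambda_A(U/W)=1$. Hence
$d(U)=d(W)=0$.

If $\alpha\in\Delta(f)=\Delta(f')$, choose $W_1\subseteq U_1$ satisfying
\eqref{witness} for $f'$. Put $U_2=U+U_1$ and $W_2=U_2\cap Y_{<\alpha}$. Then
$(U_1+W_2)/W_2$ and $U_2/W_2$ are nonzero subbimodules of
$Y_{\le\alpha}/Y_{<\alpha}$, so $\lambda_A(U_2\,|\,U_1+W_2)=0$. By (R2) and (R1),
$$f'(U_2\,|\,W_2)=f'(U_1\,|\,W_2)\le f'(U_1\,|\,W_1)=0.$$
Then $f(U_2\,|\,W_2)=0$ as well, and $d(U)\le d(U_2)=d(W_2)=0$.
\end{proof}

\begin{theorem}\label{general}
Let $A=R_0\subseteq R_1\subseteq\cdots\subseteq R_r$ be $F$-uniform subalgebras of
$Y$, with $R_{j+1}$ infinite over $R_j$ for each $j<r$. Then $r\le n$.
\end{theorem}

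\begin{proof}
We show by induction on $e\le r$ that there is a strictly $\preceq$-increasing
family $(f_\gamma)_{\gamma<\omega^e}$ of rank functions over $R_{r-e}$, none of
which equals $\lambda_{R_{r-e}}$. For $e=0$, take the zero function.

Suppose the family is given over $S=R_{r-e}$, where $e<r$. For $N\in\N$ and
$\gamma<\omega^e$, put
$$g_{\omega^eN+\gamma}=N\lambda_S+f_\gamma .$$
Since $0\preceq f_\gamma\prec\lambda_S$, this is a strictly increasing family
indexed by $\omega^{e+1}$. By Proposition \ref{descent}, the functions
$\widehat g_\eta$, $\eta<\omega^{e+1}$, form a strictly increasing family of rank
functions over $R_{r-e-1}$. The family has no last member, so by (R2) none of its
members equals $\lambda_{R_{r-e-1}}$. This completes the induction.

Take $e=r$. By Proposition \ref{initial}, the monomials with exponents in
$\Delta(f_\gamma)$ span an ideal $M_\gamma$ of the commutative ring
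$\Bbbk[x_1,\dots,x_n]$, and the family $(M_\gamma)_{\gamma<\omega^r}$ is strictly
decreasing.

If a noetherian module has a strictly decreasing family of submodules indexed by
$\omega^r$ with $r\ge1$, then its Krull dimension (in the sense of
Gabriel--Rentschler) is at least $r$. Indeed, the submodules with indices
$\omega^{r-1}N$, $N\in\N$, form an infinite descending chain. Its factors are
nonzero and, by induction when $r\ge2$, have Krull dimension at least $r-1$. Since
$\Bbbk[x_1,\dots,x_n]$ has Krull dimension $n$ \cite[Chapter 6]{MR}, we conclude
that $r\le n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{chain}]
We have $R[t;\sigma,\delta]^{op}=R^{op}[t;\sigma^{-1},-\delta\sigma^{-1}]$, so the
left Ore case follows from the right Ore case. In the other cases, Lemmas
\ref{uniform} and \ref{infinite} show that Theorem \ref{general} applies.
\end{proof}

\section{Skew cancellation}

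\begin{proof}[Proof of Theorems \ref{main} and \ref{main2}]
Let $Y$ be the given $n$-step extension of $A$. By Lemma \ref{good}(3),
$\sigma_i(A)=A$ for all $i$. If $A$ is generated by $a_1,\dots,a_l$, then the
twisted Leibniz rule gives $\delta_i(A)\subseteq\sum_jA\delta_i(a_j)A$. So in every
case of the two theorems, $Y$ satisfies (a) or (b) of Theorem \ref{chain}.

Use $\phi$ to identify $Y$ with the $m$-step extension of $B$, and write its tower
as $B=B_0\subsetneq\cdots\subsetneq B_m=Y$. Then $B$ is a domain, and Lemma
\ref{good}(2), applied to this tower, gives $A\subseteq B$. Thus
$$A\subseteq B_0\subsetneq B_1\subsetneq\cdots\subsetneq B_m$$
is a chain of coefficient subalgebras. By Theorem \ref{chain}, $m\le n$, and
$m+1\le n$ if $A\ne B$.

Finally, the hypothesis of Theorem \ref{main2} holds whenever
$\delta_i(A)\subseteq A$ for all $i$. This is the case if $n=1$ or if all
$\delta_i$ are zero.
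\end{proof}

\begin{proof}[Proof of Corollary \ref{examples}]
In each case we check the hypotheses of Theorem \ref{main}.

(1,2) These algebras are spanned by their units, so $\D(1)=A$. Those in (1) are Ore
and those in (2) are affine.

(3) This algebra is obtained from the infinite tensor product of the algebras
$\Bbbk\langle x_i,y_i\rangle/(x_iy_i-q_iy_ix_i-1)$ by inverting all the elements
$z_i=x_iy_i-y_ix_i$. It is a directed union of noetherian domains, so it is Ore.
The subalgebra $\D(1)$ contains $z_i^{\pm1}$ and $x_iy_i=(q_iz_i-1)/(q_i-1)$. Hence
it contains $x_i$ and $y_i$, and is the whole algebra.

(4) Let $K$ be the field of fractions of $A$. A place at infinity is a place of
$K/\Bbbk$ whose valuation ring does not contain $A$. Suppose $A$ has a nontrivial
good filtration. Then $v(a/b)=\deg b-\deg a$ is a nontrivial valuation of
$K/\Bbbk$, with $v\le0$ on $A\setminus\{0\}$. Choose a place at infinity $Q$ that
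is different from the place of $v$. By Riemann--Roch, there are nonzero $f\in K$
with no pole outside $Q$ and with $v(f)$ arbitrarily large. Such an $f$ lies in the
normalization of $A$, which is a finite $A$-module. Fix a nonzero $c$ in the
conductor. Then $cf\in A$, and $v(cf)>0$ for a suitable $f$. This is a
contradiction, so $A$ is $u_{good}$-maximal.
\end{proof}

\begin{example}\label{elliptic}
Let $A$ be the coordinate ring of a complex elliptic curve with two points removed,
the difference of the two points having infinite order. All units of $A$ are
constant, so $\D(1)=\mathbb C$. Nevertheless $A$ is $u_{good}$-maximal and strongly
skew cancellative, by Corollary \ref{examples}(4) and its proof.
\end{example}

\begin{example}
The group algebra of a free group of rank two is strongly skew cancellative by
Corollary \ref{examples}(2). It has exponential growth and is not an Ore domain, so
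neither theorem of \cite{TZZ} applies to it. Note that our proof never embeds $A$
in a division ring. For group algebras that are domains, such an embedding need not
exist \cite{MD}.
\end{example}

\section{Comments, remarks and questions}

\subsection{Quantum planes}
Some hypothesis such as $u_{good}$-maximality is needed in Theorem \ref{main}: the
algebra $\Bbbk_{-1}[x,y]$ is affine and noetherian, but is not skew cancellative in
characteristic zero \cite[Example 5.5(2)]{TZZ}. It is asked in
\cite[Question 5.6]{TZZ} whether this particular algebra is strongly
$\delta$-cancellative. The answer is yes.

\begin{proposition}
Suppose that $\Bbbk$ has characteristic zero and $q\in\Bbbk\setminus\{0,1\}$. Then
$A=\Bbbk\langle x,y\rangle/(yx-qxy)$ is strongly $\delta$-cancellative.
\end{proposition}

\begin{proof}
Let $Y=A_n$ be as in \eqref{tower} with all $\sigma_i$ equal to the identity.
Suppose also that $Y=B_n$, where $B_0=B$ and $B_j=B_{j-1}[s_j;\delta'_j]$. We prove
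the following statements by induction on $i$.
\begin{enumerate}
\item[(i)] $xA_i$ is an ideal of $A_i$, and $A_i/xA_i$ is an iterated Ore extension
of $\Bbbk[y]$ of derivation type.
\item[(ii)] If $C$ is a subalgebra with $A\subseteq C\subseteq A_i$ and
$\partial\colon C\to A_i$ is a derivation, then $\partial(x)\in xA_i$.
\end{enumerate}
Statement (i) is clear for $i=0$. Assume (i) for some $i$. Applying $\partial$ to
$yx=qxy$ shows that the class $z$ of $\partial(x)$ in $A_i/xA_i$ satisfies
$yz=qzy$. If $z\ne0$, then $yz$ and $zy$ have the same nonzero lexicographic
leading term, contradicting $q\ne1$. This proves (ii). If $i<n$, then (ii) shows
that the ideal $xA_i$ is $\delta_{i+1}$-stable, which gives (i) for $i+1$.

Now suppose $A\subseteq B_j$ with $j\ge1$, and let $\partial$ be the derivation
$\partial/\partial s_j$ of $B_j$. As $B_j$ is a direct summand of the left
$B_j$-module $Y$, statement (ii) gives $\partial(x)\in xY\cap B_j=xB_j$. But $B_j$
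is a domain and $\partial$ lowers the $s_j$-degree. So $\partial(x)=0$ and
$x\in B_{j-1}$. By symmetry, $y\in B_{j-1}$. Descending on $j$ gives
$A\subseteq B$, and Theorem \ref{chain} gives $A=B$.
\end{proof}

\begin{remark}
The same question in \cite{TZZ} also asks about all affine domains of finite
GKdimension with $ML(A)=A$. There a negative answer follows from an example of
Dubouloz \cite{Du}, who constructed non-isomorphic rigid smooth complex affine
surfaces whose products with $\mathbb A^2$ are isomorphic. We do not settle the
version for strongly LND-rigid algebras.
\end{remark}

\subsection{Other chains}
Theorem \ref{general} is not limited to coefficient subalgebras. Let $Y$ be an
$n$-step iterated Ore extension of a right Ore domain $A$, and let
$A=R_0\subset\cdots\subset R_r\subseteq Y$ be any right Ore subalgebras. If each
$R_{j+1}$ contains an infinite set that is right linearly independent over $R_j$,
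then $r\le n$. For the analogous problem about chains of division algebras over
$\Bbbk$, see \cite{Sc} and \cite[Section 5]{Be}.

\subsection{The remaining case}

\begin{question}\label{open}
Is every $u_{good}$-maximal domain strongly skew cancellative?
\end{question}

By Theorems \ref{main} and \ref{main2}, a counterexample would be neither affine nor
Ore on either side. It would also need $n\ge2$ and a derivation $\delta_i$ such
that $\delta_i(A)$ lies in no finitely generated $A$-subbimodule of $A_{i-1}$. Such
derivations exist: on $\Bbbk[x_1^{\pm1},x_2^{\pm1},\dots][t_1]$ one may take
$\delta_2(x_j)=t_1^j$ and $\delta_2(t_1)=0$. In that example the base is Ore, so we
can work with $F=\Bbbk$. Without the Ore condition we use $F=A$, and then Lemma
\ref{triangular} is no longer available.

\end{document}
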